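\documentclass[11pt]{article}
\usepackage[letterpaper, margin=1in]{geometry}
\usepackage{mathtools,amssymb,amsthm,xspace}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\phi}{\varphi}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\N}{\mathbb N}
\newcommand{\PP}{\mathcal P}
\newcommand{\eqdef}{\coloneqq}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\scatter}{\mathbf{scatter}}
\newcommand{\near}{\phi_{\mathrm{near}}}
\newcommand{\far}{\phi_{\mathrm{far}}}
\newcommand{\distFO}{\textrm{\upshape dist-FO}\xspace}

\title{A Short Proof of the Rank-Preserving Locality Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

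\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the rank-preserving locality theorem of Dreier and Toru\'nczyk, with the same ranks, the same radii, and the same weak scatter sentences. The proof consists of one counting lemma and one induction. It needs no covering lemma, no clustering of the free variables, and no separate decomposition lemma for local formulas.
\end{abstract}

\section{Introduction}\label{sec:intro}

This note gives a simpler proof of the following theorem of Dreier and Toru\'nczyk \cite[Theorem~1.1]{DT26}. The definitions are recalled in Section~\ref{sec:prelim}.

\begin{theorem}[Locality theorem for \distFO]\label{thm:main}
Given $k,q\in\N$ and a \distFO formula $\phi(\bar x)$ of distance rank $(k,q)$, one can compute an equivalent boolean combination of local \distFO formulas of distance rank $(k,q)$ and scatter sentences of distance rank $(k,q)$.
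\end{theorem}

Here \distFO is first-order logic with atoms for bounded distances, and the distance rank limits both the nesting of quantifiers and the radii of these atoms. The theorem refines Gaifman's theorem \cite{Gai82}, and follows Grohe, Kreutzer, and Siebertz \cite{GKS17} in requiring that the rank does not grow. Its scatter sentences are weak: they report the size of one inclusion-wise maximal scattered set, over whose choice we have no control. They can therefore be evaluated greedily, as needed for model checking on graphs of bounded merge-width \cite{DT25}.

\paragraph{Comparison with the proof of Dreier and Toru\'nczyk.}
The proof in \cite{DT26} begins with a separation lemma for local formulas, proved by an induction with three cases at each quantifier. Next, a Vitali-type covering lemma selects a radius and groups the free variables into clusters. A further lemma counts the clusters that meet a given set, and this count is encoded by formulas. A second induction then gives the theorem. We make three changes.
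\begin{enumerate}
\item \emph{An approximate test for far witnesses suffices.} Local quantifiers already find all witnesses up to some distance $h$. So we only need a test that accepts if there is a witness beyond distance $h$, and rejects if there is none beyond a much smaller distance $r$.

\item \emph{No radius is selected and no clusters are formed.} We fix radii $R_0>\dots>R_k$ in advance, and use $R_t$ for counting to $t$. The test says that, for each $t$, if $t$ of the free variables are far from each other and close to witnesses, then the maximal $R_t$-scattered set of witnesses has more than $t$ elements. Each of its two properties is checked in one paragraph.

\item \emph{One induction suffices.} We prove the theorem relative to a partition of the free variables into mutually distant blocks. A quantified variable either joins a block or forms a new one. The separation lemma becomes a special case of this statement and needs no proof of its own.
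\end{enumerate}
Several ingredients are inherited. Distinguishing near and far witnesses, and comparing a count near the free variables with the size of a scattered set, go back to Gaifman \cite{Gai82}. Making this comparison with an arbitrary maximal scattered set, at geometrically spaced radii, is the idea of Dreier and Toru\'nczyk. Splitting a formula over distant tuples is an argument in the style of Feferman and Vaught \cite{FV59}. No result of these papers is used without proof.

\paragraph{Comparison with rank-preserving Gaifman normal forms.}
Grohe and Schweikardt \cite{GS26} prove a related theorem using Ehrenfeucht--Fra\"iss\'e games, along with a refinement in which each local formula speaks about variables that are close to each other. Van Bergerem, Grohe, Lenz, and Schweikardt \cite{BGLS26} extend the normal form to weighted structures, by a syntactic proof with a separate Feferman--Vaught lemma. In both papers the sentences assert that a scattered set of a given size \emph{exists}. This corresponds to always choosing a scattered set of maximum size, so these results do not give Theorem~\ref{thm:main}, which covers every choice, including the greedy one. On the other hand, the radii in \cite{GS26} are smaller than those in \cite{DT26}, and we do not close this gap.

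\paragraph{Organization of the paper.}
Section~\ref{sec:prelim} contains the definitions. Section~\ref{sec:proof} contains the counting lemma and the induction.

\section{Preliminaries}\label{sec:prelim}

Signatures are finite and relational, and structures may be infinite. Distances in a structure $A$ are measured in its \emph{Gaifman graph}, in which two distinct elements of the domain $V(A)$ are adjacent when some tuple of some relation contains both. For $X\subseteq V(A)$, the set $N_r(X)$ consists of the elements at distance at most $r$ from some element of $X$. The distance to the empty set is $\infty$. A set is \emph{$r$-scattered} if any two distinct elements of it are at distance more than $r$.

\subsection{Distance logic and scatter sentences}

All notions in this subsection are those of \cite{DT26}.

\paragraph{First-order distance logic.}
The logic \distFO adds two kinds of \emph{distance atoms} of \emph{radius} $r\in\N$ to first-order logic: $\dist(x,y)\le r$, and $\dist(x,Y)<r$ for a unary relation symbol $Y$. They have the evident meaning. We treat $\bar x$ as a set of variables, and the notation $\phi(\bar x)$ means that all free variables of $\phi$ belong to $\bar x$. The formula $\dist(\bar x,y)\le r$ abbreviates $\bigvee_{x\in\bar x}\dist(x,y)\le r$. Empty conjunctions are true and empty disjunctions are false.

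\paragraph{Horizon functions.}
Let $\rho^-,\rho^+\colon\N^2\to\N_{\ge1}$ be any functions with
\begin{equation}\label{eq:horizon}
\begin{aligned}
\rho^-(k,q)&\ge\rho^+(k+1,q-1)+\rho^-(k+1,q-1)&&\text{for all $k\ge0$, $q\ge1$},\\
\rho^+(k,q)&\ge 9^k\rho^-(k,q)&&\text{for all $k,q\ge0$}.
\end{aligned}
\end{equation}
For the algorithmic claims, their values are assumed to be computable.

\paragraph{Distance rank.}
A formula has \emph{distance rank} $(k,q)$, or \emph{rank} $(k,q)$ for short, if it has at most $k$ free variables and is a boolean combination of
\begin{itemize}
\item first-order atoms, and distance atoms of radius at most $\rho^-(k,q)$;
\item when $q\ge1$, formulas of the forms
\[
\exists y\;\psi(\bar xy)\qquad\text{and}\qquad
\exists y\,\bigl(\dist(\bar x,y)\le\rho^+(k+1,q-1)\land\psi(\bar xy)\bigr),
\]
where $\psi$ has rank $(k+1,q-1)$.
\end{itemize}
The first kind of quantification is \emph{unrestricted} and the second is \emph{local}. A formula is \emph{local} if all its quantifiers are local.

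\paragraph{Scatter sentences.}
For each structure $A$, radius $r$, and formula $\beta(y)$, an arbitrary value $s_{A,r,\beta}\in\N\cup\{\infty\}$ is fixed, subject to one condition: it is the size of some inclusion-wise maximal $r$-scattered subset of $\{b\in V(A)\mid A\models\beta(b)\}$. The value $\infty$ is allowed when such subsets exceed every finite size. The \emph{scatter sentence} $\scatter(r,\beta,t)$ holds in $A$ when $s_{A,r,\beta}\ge t$. It has \emph{distance rank} $(k,q)$ if $t\le k+q$ and there is $i\in\{1,\dots,q\}$ such that $\beta$ is local of rank $(k+i,q-i)$ and
\begin{equation}\label{eq:radius}
4\rho^-(k+i,q-i)\le r\le 9^{k+i}\rho^-(k+i,q-i).
\end{equation}

\begin{observation}\label{obs:lift}
Let $q\ge1$. A scatter sentence of rank $(k+1,q-1)$ also has rank $(k,q)$. A local formula $\alpha(\bar x)$ of rank $(k+1,q-1)$ with $1\le|\bar x|\le k$ is equivalent to a local formula $\alpha'(\bar x)$ of rank $(k,q)$.
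\end{observation}
\begin{proof}
For the first claim, increase $i$ by one. For the second, take a fresh variable $y$ and let $\alpha'$ be $\exists y\,\bigl(\dist(\bar x,y)\le\rho^+(k+1,q-1)\land\alpha(\bar x)\bigr)$.
\end{proof}

\section{Proof of the locality theorem}\label{sec:proof}

Whenever $k\ge0$ and $q\ge1$ are given, we write
\[
r\eqdef\rho^-(k+1,q-1)\qquad\text{and}\qquad h\eqdef\rho^+(k+1,q-1).
\]
By \eqref{eq:horizon}, we have $9^{k+1}r\le h$ and $h+r\le\rho^-(k,q)$.

\subsection{Far witness lemma}

\begin{lemma}\label{lem:far}
Let $k\ge0$ and $q\ge1$, let $\bar x$ be a set of at most $k$ variables with $y\notin\bar x$, and let $\beta(y)$ be local of rank $(k+1,q-1)$. One can compute a formula $\theta_\beta(\bar x)$ such that
\[
\exists y\,\bigl(\dist(\bar x,y)>h\land\beta(y)\bigr)
\quad\Longrightarrow\quad\theta_\beta(\bar x)\quad\Longrightarrow\quad
\exists y\,\bigl(\dist(\bar x,y)>r\land\beta(y)\bigr).
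\]
It is a boolean combination of scatter sentences, distance atoms, and local formulas with one free variable, all of rank $(k,q)$.
\end{lemma}

\begin{proof}
Put $R_t\eqdef 9^{k+1-t}r$ and $D_t\eqdef3R_t$. For $0\le t\le k$ we have
\begin{equation}\label{eq:scales}
4r\le R_t\le9^{k+1}r\le h,\qquad 2R_t+2r\le D_t,\qquad D_{t+1}\le R_t-2r.
\end{equation}
In particular, $D_t\le h$ for $t\ge1$. For $x\in\bar x$ and $0\le t\le k$, define
\begin{align*}
\nu(x)&\eqdef\exists y\,\Bigl(\dist(x,y)\le h\land\bigl(\dist(x,y)\le r\land\beta(y)\bigr)\Bigr),\\
\lambda_t(\bar x)&\eqdef\bigvee_{\bar z\subseteq\bar x,\ |\bar z|=t}\Bigl(\,\bigwedge_{z\in\bar z}\nu(z)\ \land\bigwedge_{z,z'\in\bar z,\ z\ne z'}\dist(z,z')>D_t\Bigr),\\
\theta_\beta(\bar x)&\eqdef\bigwedge_{t=0}^{k}\bigl(\lambda_t(\bar x)\to\scatter(R_t,\beta,t+1)\bigr).
\end{align*}
Each $\nu(x)$ is local of rank $(k,q)$. The distance atoms between variables of $\bar x$ occur only for $t\ge2$, so their radii are at most $h\le\rho^-(k,q)$. The scatter sentences have rank $(k,q)$, with $i=1$, by \eqref{eq:scales} and $t+1\le k+q$.

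Fix a structure $A$ and a valuation of $\bar x$. Let $U$ be the set of its values, and let $X$ be the set defined by $\beta$. Then $\lambda_t$ says that $U\cap N_r(X)$ has a $D_t$-scattered subset of size $t$. Choose a maximal $R_t$-scattered set $S_t\subseteq X$ of size $s_{A,R_t,\beta}$, or of size more than $k$ if this value is $\infty$. Then $\theta_\beta$ says that $\lambda_t$ implies $|S_t|>t$, for all $t\le k$.

For the first implication, suppose that some $b\in X$ is at distance more than $h$ from $U$, and that $\lambda_t$ holds. Adding $b$ to a set witnessing $\lambda_t$ gives a $D_t$-scattered subset of $N_r(X)$ of size $t+1$, since $t=0$ or $D_t\le h$. By maximality, $X\subseteq N_{R_t}(S_t)$, so each of these $t+1$ elements is within distance $R_t+r$ of an element of $S_t$. No element of $S_t$ serves two of them, as $2R_t+2r\le D_t$. Hence $|S_t|>t$.

For the second implication, suppose towards a contradiction that $\theta_\beta$ holds and $X\subseteq N_r(U)$. As $\lambda_0$ is true, there is a largest $t\le k$ for which $\lambda_t$ holds. Then $|S_t|>t$. Take $t+1$ elements of $S_t$ and move each, by distance at most $r$, to an element of $U$. The resulting elements lie in $U\cap N_r(X)$ and have pairwise distance more than $R_t-2r\ge D_{t+1}$. Thus $t+1\le|U|\le k$ and $\lambda_{t+1}$ holds, contrary to the choice of $t$.
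\end{proof}

\subsection{The induction}

Let $\PP$ be a partition of a set $\bar x$ of variables into nonempty \emph{blocks}. A valuation of $\bar x$ is \emph{$(\PP,d)$-separated} if variables from different blocks have values at distance more than $d$. A \emph{$\PP$-formula of rank $(k,q)$} is a boolean combination of scatter sentences of rank $(k,q)$, nullary atoms (if the signature has any), and local formulas $\alpha(P)$ of rank $(k,q)$ with $P\in\PP$.

\begin{proposition}\label{prop:blocks}
Let $\phi(\bar x)$ have rank $(k,q)$, where $|\bar x|\le k$, and let $\PP$ be a partition of $\bar x$. One can compute a $\PP$-formula of rank $(k,q)$ that agrees with $\phi$ on all $(\PP,\rho^-(k,q))$-separated valuations, in all structures.
\end{proposition}

\begin{proof}
We use induction on $q$. Since $\PP$-formulas are closed under boolean combinations, it suffices to treat atoms and formulas that begin with a quantifier.

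An atom or distance atom with variables from two different blocks is false on the valuations in question, since its truth would put these variables at distance at most $1$ or at most its radius, and hence at most $\rho^-(k,q)$. Every other atom is already a $\PP$-formula. This also settles the case $q=0$.

Now let $q\ge1$, and let $\phi$ be obtained from a formula $\psi$ of rank $(k+1,q-1)$ by quantifying $y$. By restricting $\PP$, we may assume that $\bar x$ is exactly the set of free variables of $\phi$. Thus $y\notin\bar x$, and $\phi$ is either $\exists y\,(\dist(\bar x,y)\le h\land\psi)$ or $\exists y\,\psi$.

For $P\in\PP\cup\{\emptyset\}$, let $\PP_P\eqdef(\PP\setminus\{P\})\cup\{P\cup\{y\}\}$. That is, $y$ joins the block $P$, or forms a new block if $P=\emptyset$. Apply the induction hypothesis to $\psi$ and $\PP_P$, and put the result in disjunctive normal form. In each disjunct, collect the local formulas of the block $P\cup\{y\}$. This gives a formula
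\begin{equation}\label{eq:dnf}
\bigvee_i\ \gamma_{P,i}(\bar x)\land\beta_{P,i}(Py),
\end{equation}
where each $\beta_{P,i}$ is local of rank $(k+1,q-1)$ and each $\gamma_{P,i}$ is a $\PP$-formula. By Observation~\ref{obs:lift}, we may take the $\gamma_{P,i}$ to have rank $(k,q)$. Define
\begin{align*}
\near&\eqdef\bigvee_{P\in\PP}\bigvee_i\ \gamma_{P,i}(\bar x)\land\exists y\,\bigl(\dist(P,y)\le h\land\beta_{P,i}(Py)\bigr),\\
\far&\eqdef\bigvee_i\ \gamma_{\emptyset,i}(\bar x)\land\theta_{\beta_{\emptyset,i}}(\bar x),
\end{align*}
with $\theta$ from Lemma~\ref{lem:far}. Then $\near$ is a $\PP$-formula of rank $(k,q)$. So is $\far$, once its distance atoms between different blocks are replaced by false, as above.

Fix a $(\PP,\rho^-(k,q))$-separated valuation of $\bar x$, and recall that $\rho^-(k,q)\ge h+r$. If $\dist(P,y)\le h$ for a block $P$, then $y$ is at distance more than $r$ from all other blocks, by the triangle inequality. The extended valuation is therefore $(\PP_P,r)$-separated, and $\psi$ agrees with \eqref{eq:dnf} for this $P$. Consequently,
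\begin{equation}\label{eq:near}
\near\quad\Longleftrightarrow\quad\exists y\,\bigl(\dist(\bar x,y)\le h\land\psi\bigr).
\end{equation}
If $\dist(\bar x,y)>r$, then the extended valuation is $(\PP_\emptyset,r)$-separated, and $\psi$ agrees with \eqref{eq:dnf} for $P=\emptyset$. As $h\ge r$, Lemma~\ref{lem:far} gives
\begin{equation}\label{eq:far}
\exists y\,\bigl(\dist(\bar x,y)>h\land\psi\bigr)\quad\Longrightarrow\quad\far\quad\Longrightarrow\quad\exists y\,\psi.
\end{equation}
By \eqref{eq:near} and \eqref{eq:far}, we can output $\near$ if the quantifier is local, and $\near\lor\far$ if it is unrestricted. All steps of the construction are effective.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Apply Proposition~\ref{prop:blocks} with all free variables of $\phi$ in a single block, or with $\PP=\emptyset$ if $\phi$ is a sentence. Every valuation is then separated, so the resulting $\PP$-formula is equivalent to $\phi$. It is a boolean combination of local formulas and scatter sentences of rank $(k,q)$.
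\end{proof}

\begin{remark}
The output does not depend on the choice of the values $s_{A,r,\beta}$. If $\phi$ is local, the construction introduces no scatter sentences, so the case of two blocks recovers the separation lemma \cite[Lemma~3.1]{DT26}.
\end{remark}

\begin{remark}
The constant $9$ enters the proof only through \eqref{eq:scales}. The choice $R_t=(2^{k+3-t}-4)r$ and $D_t=2R_t+2r$ satisfies these inequalities with $2^{k+3}$ in place of $9^{k+1}$. Hence the theorem remains true when $9^k$ in \eqref{eq:horizon} and $9^{k+i}$ in \eqref{eq:radius} are replaced by $2^{k+2}$ and $2^{k+i+2}$, respectively.
\end{remark}

\end{document}
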